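\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\out}{\mathsf{Out}(\mathbb{F})}
\newcommand{\aut}{\mathsf{Aut}(\mathbb{F})}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Fix}{\mathsf{Fix}_+}
\newcommand{\WL}{\mathcal{WL}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{Limit}{Theorem \ref{Limit}}
\newtheorem*{CT}{Theorem \ref{ct}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Weak limits without train tracks]{Weak limits of conjugacy classes under
hyperbolic elements of $\out$, without train tracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a hyperbolic outer automorphism of a free group $\F$ of finite rank.
Working from the definition of hyperbolicity and the bounded cancellation lemma, we
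give a short proof that the weak limits of conjugacy classes under iteration of
$\phi$ are exactly the generic leaves and the singular lines of $\phi$. This
strengthens the direct half of a theorem of Ghosh. It also corrects the converse
half, which is false as literally stated.

As an application, every fiber of the Cannon--Thurston map for the mapping torus of
$\phi$ has at most $2\operatorname{rank}(\F)$ points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a free group of finite rank at least $3$, and let $|\cdot|$ be word length
in a fixed basis. An element $\phi\in\out$ is \emph{hyperbolic} if there are a lift
$\Phi\in\aut$, an integer $M>0$ and a number $\lambda>1$ such that
\begin{equation}\label{hyp}
 \max\{|\Phi^M(g)|,\,|\Phi^{-M}(g)|\}\geq\lambda|g|\qquad\text{for all } g\in\F .
\end{equation}
By \cite{BF,Br}, this is equivalent to the absence of nontrivial periodic conjugacy
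classes, and to hyperbolicity of the mapping torus $G_\phi=\F\rtimes_\Phi\mathbb Z$.

We study the set $\WL(\phi)$ of lines that are weak limits of conjugacy classes under
iteration of $\phi$. For fully irreducible $\phi$ it was determined by Kapovich and
Lustig \cite{KL14,KL15}. The general case is the subject of the main theorem of
Ghosh \cite[Theorem 3.10]{Gh}. Write $\B_{gen}(\phi)$ for the set of generic leaves of
attracting laminations, and $\B_{\Fix}(\phi)$ for the set of lines each of whose
endpoints is an attracting fixed point of a principal lift (see Section \ref{sec:gen}).
Ghosh's theorem makes two assertions:
\begin{enumerate}
 \item[(A)] $\WL(\phi)\subset\B_{gen}(\phi)\cup\B_{\Fix}(\phi)$;
 \item[(B)] $\WL(\phi)\supset\B_{gen}(\phi)\cup\B_{\Fix}(\phi)$.
\end{enumerate}
His argument, the only one we know for reducible $\phi$, uses the completely split
train track maps of Feighn and Handel \cite{FH}, the classification of nonattracted
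lines by Handel and Mosher \cite{HM}, and the theorem of Levitt and Lustig on dynamics
in $\partial\F$ \cite{LL}.

In Section \ref{main} we prove the following without these tools. Here
$\B_{sing}(\phi)\subset\B_{\Fix}(\phi)$ is the set of singular lines, whose two
endpoints are attracting fixed points of the \emph{same} principal lift.

\begin{Limit}
If $\phi\in\out$ is hyperbolic, then
\[ \WL(\phi)=\B_{gen}(\phi)\cup\B_{sing}(\phi). \]
This set is closed, and it contains every subsequential limit of every conjugacy class
under iteration of $\phi$.
\end{Limit}

The theorem contains (A), and it contains (B) for generic leaves and singular lines.
No more of (B) is true. If the two endpoints may come from different lifts, as the
definition in \cite{Gh} allows, then (B) fails for every hyperbolic $\phi$
(Proposition \ref{false}). The formula with $\B_{sing}(\phi)$ is itself due to Ghosh.
It is announced at the start of \cite[Section 3]{Gh}, although the argument there
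reaches only the weaker inclusion (A).

The proof runs as follows. Inequality \eqref{hyp} forces a power of $\phi$ to stretch
all long subwords of limit lines. So if two limit lines share a long segment, their
images share one twice as long. On the other hand, a surjective self-map that improves
agreement in this way can exist only on a finite set. We use this observation twice.
Applied to the \emph{closed sets} of limit lines, it shows that there are finitely many
of them, and this gives every limit line an attracting neighborhood. The birecurrent
limit lines are then generic leaves by definition. Applied to the limit lines in which
a given word has a \emph{last occurrence}, it shows that the remaining limit lines have
finite $\phi$-orbits, and so are singular. The only outside input is bounded
cancellation. The existence of rotationless powers is quoted solely because the
definition of a singular line mentions them.

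Several ingredients have precedents. Propagating \eqref{hyp} along an orbit is the
flaring argument of \cite{BF}. Uniform expansion along a lamination is central to
\cite{KL14}, where it is combined with train tracks. Our counting lemma is a variant
of Schwartzman's theorem that a compact metric space with a positively expansive
homeomorphism is finite; see \cite{CK}. Our finiteness statements parallel results on
subsystems of substitution shifts, such as those in \cite{BKK}.

In Section \ref{appl} a third use of the counting lemma gives an application.

\begin{CT}
If $\phi\in\out$ is hyperbolic, then every fiber of the Cannon--Thurston map
$\partial\F\to\partial G_\phi$ has at most $2\operatorname{rank}(\F)$ points.
\end{CT}

Kapovich and Lustig \cite{KL15} proved this bound for fully irreducible $\phi$. An
unspecified bound depending on the rank is stated in \cite[Theorem 4.8]{Gh}.
Bhattacharyya, Halder, Lazarovich and Mj \cite{BHLM} have recently proved uniform
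finiteness of fibers in far greater generality, with a bound depending on the geometry
of the extension.

\section{Preliminaries}

\subsection{Weak topology}

Let $T$ be the Cayley tree of $\F$. Its vertex set is $\F$, and $d(x,y)=|x^{-1}y|$. Let
$\wt\B$ be the space of unoriented bi-infinite geodesics, or \emph{lines}, in $T$. The
lines containing a given finite segment form a compact open set, and these sets are a
basis of the topology. The quotient $\B=\wt\B/\F$ carries the \emph{weak topology}, and
its points are also called lines. The preimage in $\wt\B$ of $Z\subset\B$ is written
$\wt Z$.

Let $\ell\in\wt\B$. For a vertex $x\in\ell$, the \emph{window} $\ell(x,n)$ is the
segment of $\ell$ with center $x$ and radius $n$. For $w\in\F-\{1\}$, the set of
\emph{occurrences} of $w$ in $\ell$ is
\[ O_w(\ell)=\{x\in\F : [x,xw]\subset\ell\}. \]
If this set is nonempty, $w$ is a \emph{subword} of $\ell$ and of its image in $\B$.
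The sets $N(w)$ of lines having $w$ as a subword form a basis for the weak topology. A
line is \emph{birecurrent} if the occurrences of each of its subwords are unbounded in
both directions.

Conjugacy classes $[c]$ are always nontrivial, and $\|c\|$ is cyclically reduced
length. The axis of $c$ defines a closed, birecurrent point of $\B$, whose subwords we
call the subwords of $[c]$. A line $\gamma\in\B$ is a \emph{weak limit} of $[c]$ under
iteration of $\phi$ if each subword of $\gamma$ is a subword of $\phi^k[c]$ for all
large $k$. It is a \emph{subsequential limit} if each subword of $\gamma$ is a subword
of $\phi^k[c]$ for infinitely many $k>0$.

\subsection{Bounded cancellation and flaring}

An automorphism $\Psi$ acts on the vertices of $T$. It induces a homeomorphism of
$\partial\F$, also written $\Psi$, and a homeomorphism $\Psi_\#$ of $\wt\B$ with
$\Psi_\#(g\ell)=\Psi(g)\Psi_\#\ell$. The induced homeomorphism of $\B$ depends only on
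the outer class of $\Psi$. There are integers $K,C\geq1$, depending on $\Psi$, with the
following properties.
\begin{itemize}
 \item The maps $\Psi^{\pm1}$ are $K$-Lipschitz on $\F$.
 \item (Bounded cancellation \cite{Co}.) If a vertex $x$ lies on the geodesic joining
 $a,b\in\F\cup\partial\F$, then $\Psi(x)$ is within $C$ of the geodesic joining
 $\Psi(a)$ and $\Psi(b)$. The same holds for $\Psi^{-1}$.
\end{itemize}

From now on $\phi$ is hyperbolic and $\Phi,M,\lambda$ are as in \eqref{hyp}. For
$g\neq1$ put $a_i=|\Phi^{iM}(g)|$. If $a_1\geq\lambda a_0$, then \eqref{hyp} forces
$a_2\geq\lambda a_1$, and so on. The same holds in the negative direction. Hence
$\Psi=\Phi^{jM}$ satisfies
\begin{equation}\label{flare}
 \max\{|\Psi(g)|,\,|\Psi^{-1}(g)|\}\geq3|g|\qquad\text{for all } g\in\F
\end{equation}
whenever $\lambda^j\geq3$. We call these automorphisms \emph{flaring}. Positive powers
of a flaring automorphism are flaring.

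\subsection{Generic leaves and singular lines}\label{sec:gen}

An open set $V\subset\B$ is an \emph{attracting neighborhood} of $\gamma$ for
$\psi\in\out$ if $\psi(V)\subset V$ and the sets $\psi^k(V)$, $k\geq0$, form a
neighborhood basis at $\gamma$. Following \cite[Definition 3.1.5]{BFH}, $\gamma$ is a
\emph{generic leaf} of $\phi$ if it is birecurrent, has an attracting neighborhood for
some positive power of $\phi$, and is not the axis of a generator of a rank one free
factor. The attracting laminations are the closures of the generic leaves.

A point $P\in\partial\F$ fixed by $\Theta\in\aut$ is \emph{attracting} if it has an
open neighborhood $U$ such that $\Theta(U)\subset U$ and $\Theta^k(\xi)\to P$ for all
$\xi\in U$. Let $\Fix(\Theta)$ be the set of these points. Lifts of positive powers of
$\phi$ have trivial fixed subgroup, so the definitions of \cite{FH} take the following
form. Such a lift $\Theta$ is \emph{principal} if $\Fix(\Theta)$ has at least three
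points, or has two points that are not the endpoints of an axis or of a lift of a
generic leaf. A positive power $\psi$ of $\phi$ is \emph{rotationless} if, for every
$k\geq1$, the map $\Theta\mapsto\Theta^k$ is a bijection from the principal lifts of
$\psi$ to those of $\psi^k$ and leaves $\Fix(\Theta)$ unchanged. Every outer
automorphism has a rotationless positive power \cite{FH}.

Let $\Fix(\phi)$ be the union of the sets $\Fix(\Theta)$ over the principal lifts
$\Theta$ of rotationless powers of $\phi$. Any single rotationless power gives the same
union. A line belongs to $\B_{\Fix}(\phi)$ if it has a lift with both endpoints in
$\Fix(\phi)$. It is \emph{singular} if it has a lift with both endpoints in one of these
sets $\Fix(\Theta)$. The passage to a rotationless power is also made in \cite{Gh}, and
it cannot be avoided (Remark \ref{power}).

\subsection{A counting lemma}

\begin{lemma}\label{count}
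Let $\sim_1,\sim_2,\dots$ be successively finer equivalence relations on a set $X$.
Suppose that each has finitely many classes, and that any two distinct points are
inequivalent for some $n$. Suppose also that a surjection $f:X\to X$ satisfies, for all
large $n$,
\[ x\sim_n x'\ \Longrightarrow\ f(x)\sim_{n+1}f(x'). \]
Then $X$ is finite.
\end{lemma}

\begin{proof}
For large $n$ the map $f$ induces a surjection $X/{\sim_n}\to X/{\sim_{n+1}}$. So the
number of classes has a bound $p$ independent of $n$. But any $p+1$ distinct points
would be pairwise inequivalent for large $n$.
\end{proof}

\section{Main Theorem}\label{main}

\textbf{Notation:} $\Omega=\Omega(\phi)\subset\B$ is the closure of the set of all
subsequential limits of all conjugacy classes under iteration of $\phi$. Since $\phi$
acts by a homeomorphism, $\phi(\Omega)=\Omega$. The letter $\Psi$ denotes a flaring
automorphism, $\psi$ its outer class, and $K,C$ its constants.

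Our aim is to show that each line of $\Omega$ is generic or singular. We first show that
these lines are stretched.

\begin{lemma}\label{stretch}
Every subword $u$ of a line of $\Omega$ with $|u|\geq 2KC$ satisfies
\[ |\Psi^{-1}(u)|<3|u|\leq|\Psi(u)|. \]
\end{lemma}

\begin{proof}
Call a word $u$ \emph{bad} if $|u|\geq2KC$ and $|\Psi^{-1}(u)|\geq3|u|$. By
\eqref{flare} it suffices to show that no line of $\Omega$ has a bad subword.

We claim that if $\ell$ is any line and $\Psi_\#\ell$ has a bad subword $u$, then
$\ell$ has a bad subword of length at least $2|u|$. Write $u=x^{-1}y$ with
$x,y\in\Psi_\#\ell$. Choose vertices $x',y'\in\ell$ within $C$ of $\Psi^{-1}(x)$ and
$\Psi^{-1}(y)$, and put $v=x'^{-1}y'$. Then
\[ |v|\geq3|u|-2C\geq2|u|,\qquad |\Psi(v)|\leq|u|+2KC\leq|v|. \]
So $v$ is bad by \eqref{flare}, which proves the claim.

Suppose that a line of $\Omega$ has a bad subword $u$. Since $N(u)$ is open and $\psi$
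is a positive power of $\phi$, there is a class $[c]$ such that $u$ is a subword of
$\psi^k[c]$ for infinitely many $k>0$. This remains true if we move $[c]$ along its
$\psi$-orbit. So we may assume that $\psi^{-1}[c]$ is a shortest class in that orbit,
and hence that $\|\Psi^{-1}(c)\|\leq\|c\|$. Every subword $v$ of $[c]$ has the form
$ac^jb$ with $a$ and $b$ of bounded length, so $|\Psi^{-1}(v)|\leq|v|+O(1)$. Thus the
bad subwords of $[c]$ have bounded length. But the claim provides bad subwords of
length at least $2^k|u|$ for infinitely many $k$.
\end{proof}

The next lemma says that $\Psi$ doubles long overlaps with a line of $\wt\Omega$.

\begin{lemma}\label{double}
Let $D\geq0$ and $n\geq\max\{2KC,\,3C+D\}$. Let $\ell\in\wt\Omega$, and let $x\in\ell$
and $y\in\Psi_\#\ell$ be vertices with $d(y,\Psi(x))\leq D$. Then for every
$\ell'\in\wt\B$,
\[ \ell'\supset\ell(x,n)\ \Longrightarrow\ \Psi_\#\ell'\supset(\Psi_\#\ell)(y,2n). \]
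Orientations of $\ell$ and $\ell'$ that agree on the first window induce orientations
that agree on the second.
\end{lemma}

\begin{proof}
Let $a,b$ be the ends of $\ell(x,n)$. Both $\Psi_\#\ell$ and $\Psi_\#\ell'$ pass within
$C$ of $\Psi(a)$ and of $\Psi(b)$. So they contain every point of
$J=[\Psi(a),\Psi(b)]$ at distance at least $C$ from both ends. Choose $z\in J$ within
$C$ of $\Psi(x)$. By Lemma \ref{stretch}, the ends of $J$ are at distance at least $3n$
from $\Psi(x)$. Hence both lines contain the subsegment of $J$ with center $z$ and
radius $3n-2C$. This includes $(\Psi_\#\ell)(y,2n)$, because $d(y,z)\leq C+D$.

Now let $\ell$ run from $P$ to $Q$ and $\ell'$ from $P'$ to $Q'$, agreeing on
$\ell(x,n)$. The line from $P$ to $Q'$ also contains $\ell(x,n)$, so its image contains
the second window. Therefore $\Psi(Q')$ and $\Psi(Q)$ lie on the same side of that
window.
\end{proof}

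\begin{prop}\label{finite}
The space $\Omega$ has only finitely many closed subsets.
\end{prop}

\begin{proof}
For closed $Z,Z'\subset\Omega$, write $Z\sim_nZ'$ if the lines of $\wt Z$ and the lines
of $\wt Z'$ have the same set of windows of radius $n$. There are finitely many classes,
since $T$ has finitely many segments of length $2n$ up to translation. A closed set is
determined by its windows, and $\psi$ permutes the closed subsets of $\Omega$.

Suppose that $Z\sim_nZ'$ with $n$ large. Let $\ell\in\wt Z$ and let $y$ be a vertex of
$\Psi_\#\ell$. Choose a vertex $x\in\ell$ within $C$ of $\Psi^{-1}(y)$, and a line
$\ell'\in\wt Z'$ containing $\ell(x,n)$. Lemma \ref{double} with $D=KC$ shows that
$\Psi_\#\ell'$ contains $(\Psi_\#\ell)(y,2n)$. By symmetry $\psi(Z)\sim_{2n}\psi(Z')$,
and Lemma \ref{count} applies.
\end{proof}

For the rest of the paper we replace $\Psi$ by a power so that \emph{$\psi$ preserves
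every closed subset of $\Omega$}, and hence every open subset. In particular, for
$\ell\in\wt\Omega$ the lines $\ell$ and $\Psi^{\pm1}_\#\ell$ have the same subwords.

It follows that \emph{$\Omega$ contains no axis}. Indeed, suppose that it contains the
axis of a cyclically reduced word $c$ that is not a proper power. This is a closed
point, so $\Psi(c)$ is conjugate to $c^{\pm1}$. But Lemma \ref{stretch}, applied to high
powers of $c$, gives $\|\Psi(c)\|\geq3\|c\|$.

For a word $w\neq1$, let $S_w$ be the compact set of lines of $\wt\Omega$ that contain
$[1,w]$.

\begin{lemma}\label{occur}
For each $w\neq1$ there is $D$ such that, for all $\ell\in\wt\Omega$ and
$\epsilon=\pm1$, each of the sets $\Psi^\epsilon(O_w(\ell))$ and
$O_w(\Psi^\epsilon_\#\ell)$ lies in the $D$-neighborhood of the other.
\end{lemma}

\begin{proof}
For each $\epsilon$, the open sets $\{\ell: g\in O_w(\Psi^\epsilon_\#\ell)\}$,
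$g\in\F$, cover $S_w$. By compactness there is $D_0$ such that those with $|g|\leq D_0$
suffice. Translating, we see that $\Psi^\epsilon(O_w(\ell))$ lies within $D_0$ of
$O_w(\Psi^\epsilon_\#\ell)$ for every $\ell\in\wt\Omega$. Applying $\Psi^{-\epsilon}$
gives the other inclusion for the opposite sign, with $D=KD_0$.
\end{proof}

\begin{prop}\label{generic}
Every $\gamma\in\Omega$ has an attracting neighborhood for $\psi$. Consequently every
birecurrent line of $\Omega$ is a generic leaf.
\end{prop}

\begin{proof}
By Proposition \ref{finite} there is a smallest open subset $U$ of $\Omega$ containing
$\gamma$. It equals $\Omega\cap N(w)$ for some subword $w$ of $\gamma$, so it is the
image of $S_w$. Let $V_n\subset\B$ be the image of the set of all lines that contain
$\ell(1,n)$ for some $\ell\in S_w$. The sets $V_n$ are open and decreasing, and they
contain $U$.

Let $u$ be a subword of $\gamma$. By minimality of $U$, it is a subword of every
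$\ell\in S_w$. By compactness there is $n$ such that it occurs inside $\ell(1,n)$ for
every $\ell\in S_w$, and then $V_n\subset N(u)$. So the sets $V_n$ form a neighborhood
basis at $\gamma$.

For $\ell\in S_w$, Lemma \ref{occur} gives $y\in\F$ with $|y|\leq D$ and
$y^{-1}\Psi_\#\ell\in S_w$. Lemma \ref{double} with $x=1$ now shows that
$\psi(V_n)\subset V_{2n}\subset V_n$ for all large $n$. For such $n$ and all $k\geq0$,
\[ \gamma\in U=\psi^k(U)\subset\psi^k(V_n)\subset V_{2^kn}. \]
Thus $V_n$ is an attracting neighborhood of $\gamma$. The last assertion follows
because $\Omega$ contains no axis.
\end{proof}

We turn to the lines that are not birecurrent.

\begin{lemma}\label{attract}
If a lift $\Theta$ of $\psi^q$, $q\geq1$, fixes the endpoints $P,Q$ of a line
$\ell\in\wt\Omega$, then $P,Q\in\Fix(\Theta)$.
\end{lemma}

\begin{proof}
Choose $g\in\F$ with $\Theta(\xi)=g^{-1}\Psi^q(\xi)$ for all $\xi\in\partial\F$, and
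choose a vertex $x\in\ell$. Then $gx\in\Psi^q_\#\ell$. Let $U_n$ be the set of
$\xi\neq P$ such that the line from $P$ to $\xi$ contains $\ell(x,n)$. These sets form
a basis of open neighborhoods of $Q$. Lemma \ref{double}, applied to the flaring
automorphism $\Psi^q$ with $y=gx$, gives $\Theta(U_n)\subset U_{2n}$ for all large $n$.
So $Q$ is attracting, and by symmetry so is $P$.
\end{proof}

\begin{prop}\label{singular}
Every $\gamma\in\Omega$ that is not birecurrent is singular.
\end{prop}

\begin{proof}
For one of the two orientations of $\gamma$, some subword $w$ has a last occurrence.
Let $X$ be the set of $\F$-orbits of oriented lines $\ell\in\wt\Omega$ for which
$O_w(\ell)$ has a last element, and call that element $x(\ell)$. We show that $\psi$
permutes $X$ and that $X$ is finite.

Let such a line $\ell$ start at $P$, put $x=x(\ell)$, and take $D$ from Lemma
\ref{occur}. Choose $z\in O_w(\Psi_\#\ell)$ within $D$ of $\Psi(x)$. The set
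$O_w(\ell)$ lies on the ray $(P,x]$. By bounded cancellation its image lies within
$C+D$ of the ray $(\Psi(P),z]\subset\Psi_\#\ell$. So $O_w(\Psi_\#\ell)$ lies within
$C+2D$ of this ray. It therefore has a last element, and
\begin{equation}\label{mark}
 d\big(x(\Psi_\#\ell),\,\Psi(x(\ell))\big)\leq D':=C+3D .
\end{equation}
The same argument applies to $\Psi^{-1}$, so $\psi$ permutes $X$.

Represent each element of $X$ by the line with $x(\ell)=1$, and write $\ell\sim_n\ell'$
if $\ell(1,n)=\ell'(1,n)$ as oriented segments. Suppose that this holds with $n$ large,
and put $y=x(\Psi_\#\ell)$ and $y'=x(\Psi_\#\ell')$. By \eqref{mark} we have
$|y|,|y'|\leq D'$. By Lemma \ref{double}, the two image lines share the oriented window
of radius $2n$ about $y$. Once $2n\geq2D'+|w|$, this window contains $[y,yw]$ and
$[y',y'w]$. Then $y$ and $y'$ are occurrences of $w$ in both lines. Neither can come
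after the other, so $y=y'$. Thus the images are $\sim_{2n}$-equivalent, and $X$ is
finite by Lemma \ref{count}.

Some positive power of $\psi$ therefore fixes the oriented line $\gamma$. A lift
$\Theta$ of that power fixes both endpoints of a lift of $\gamma$, and they are
attracting by Lemma \ref{attract}. Replace $\Theta$ by a power whose outer class is
rotationless. Since $\gamma$ is not birecurrent, it is neither an axis nor a generic
leaf. So $\Theta$ is principal and $\gamma$ is singular.
\end{proof}

\begin{thm}\label{Limit}
If $\phi\in\out$ is hyperbolic, then
\[ \WL(\phi)=\B_{gen}(\phi)\cup\B_{sing}(\phi). \]
This set is closed, and it contains every subsequential limit of every conjugacy class
under iteration of $\phi$.
\end{thm}

\begin{proof}
Propositions \ref{generic} and \ref{singular} give
\[ \WL(\phi)\subset\Omega\subset\B_{gen}(\phi)\cup\B_{sing}(\phi). \]
It remains to show that each generic leaf or singular line $\gamma$ lies in
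$\WL(\phi)$.

There are $p\geq1$ and a nonempty open set $V\subset\B$ such that
$\phi^{pk}(\beta)\to\gamma$ for every $\beta\in V$. For a generic leaf, take an
attracting neighborhood. For a singular line with endpoints $P,Q\in\Fix(\Theta)$,
choose disjoint open neighborhoods of $P$ and $Q$ whose points converge to $P$ and $Q$
under $\Theta$, and take the image of the set of lines joining them.

For $0\leq i<p$ choose a word $w_i$ with $N(w_i)\subset\phi^{-i}(V)$. Concatenate these
words, inserting letters to prevent cancellation, to obtain a cyclically reduced word
$c$. The axis of $\phi^i[c]$ lies in $V$ for each $i$, so $\phi^{pk+i}[c]\to\gamma$ as
$k\to\infty$. Hence $\gamma$ is a weak limit of $[c]$.
\end{proof}

We now show that $\B_{sing}(\phi)$ cannot be replaced by $\B_{\Fix}(\phi)$ in the
theorem.

\begin{prop}\label{false}
For every hyperbolic $\phi$, some line of $\B_{\Fix}(\phi)$ is not a subsequential
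limit of any conjugacy class.
\end{prop}

\begin{proof}
The set $\Fix(\phi)$ is nonempty. This is standard, and Lemma \ref{fork} below includes
a proof. It is also $\F$-invariant, since conjugating a principal lift by an inner
automorphism gives a principal lift. Every $\F$-orbit in $\partial\F$ is dense, so
$\B_{\Fix}(\phi)$ meets every nonempty open subset of $\B$. In particular it meets
$\B-\Omega$, which is open and contains all axes.
\end{proof}

\begin{remark}\label{power}
Assertion (A) would be false if $\Fix(\phi)$ were defined using only lifts of $\phi$
itself. Let $\alpha$ be a hyperbolic automorphism of a free group $A$, and let $A'$ be
a copy of $A$. Define $\Phi$ on $\F=A*A'$ by $a\mapsto a'$ and $a'\mapsto\alpha(a)$.
Then $\Phi^2=\alpha*\alpha$ has no periodic conjugacy class, so $\phi$ is hyperbolic.
For $a\neq1$, the class $[aa']$ has a subsequential limit with one half spelled in $A$
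and the other in $A'$. This line lies in $\WL(\phi)$ and is not birecurrent. No lift of
$\phi$ fixes either of its endpoints, because every lift exchanges the disjoint sets
$\F\cdot\partial A$ and $\F\cdot\partial A'$.
\end{remark}

\section{Applications}\label{appl}

\subsection{Asymptotic lines}

A \emph{fork} is an ordered triple $(P,Q,Q')$ of distinct points of $\partial\F$ such
that the lines from $P$ to $Q$ and from $P$ to $Q'$ both lie in $\wt\Omega$. Its
\emph{center} is the vertex at which these lines part. In the next proof, existence is
the classical Morse--Hedlund argument. Centers of triples are also followed along
orbits in \cite{BHLM}.

\begin{lemma}\label{fork}
Forks exist, and they form finitely many $\F$-orbits. There is $q\geq1$ such that each
fork is contained in $\Fix(\Theta)$ for some lift $\Theta$ of $\psi^q$. In particular
$\Fix(\phi)\neq\emptyset$.
\end{lemma}

\begin{proof}
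The set $\Omega$ is nonempty, because the lines through $1$ form a compact set. Suppose
that, for some $n$, any $n$ consecutive letters in a line of $\Omega$ determined the
next letter. Then the rays in these lines would be eventually periodic, and the closed
set $\Omega$ would contain an axis. So for each $n$ there are two lines of $\wt\Omega$
that share a segment of length $n$ ending at $1$ and then part. A subsequence of these
pairs converges to a fork.

The automorphism $\Psi$ permutes the forks. By bounded cancellation, it sends the center
of a fork to within $C$ of all three sides of the image triangle, and so to within $C$
of the center of the image fork. Represent each orbit by the fork with center $1$. Call
two orbits $\sim_n$-equivalent if the corresponding rays from $1$ agree for $n$ steps.
Apply Lemma \ref{double} to both lines of a fork, with $x=1$, $D=C$, and $y$ the center
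of the image. It shows that, for large $n$, the images of $\sim_n$-equivalent forks have
the same center and are $\sim_{2n}$-equivalent. By Lemma \ref{count} there are finitely
many orbits.

Choose $q$ so that $\psi^q$ fixes every orbit. Each fork is then fixed pointwise by a
lift $\Theta$ of $\psi^q$, and its three points are attracting by Lemma \ref{attract}.
Every positive power of $\Theta$ is thus principal, which gives the last assertion.
\end{proof}

\subsection{Cannon--Thurston maps}

We use two published results.
\begin{itemize}
 \item (Mitra \cite{Mi98}, \cite[Theorem 4.11]{Mi97}; see \cite{KL15} for this
 formulation.) The inclusion $\F\to G_\phi$ extends continuously to a map
 $\partial\F\to\partial G_\phi$, the \emph{Cannon--Thurston map}. Two distinct points
 have the same image if and only if the line joining them projects to a subsequential
 limit of a conjugacy class under iteration of $\phi$ or of $\phi^{-1}$.
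 \item (Gaboriau, Jaeger, Levitt and Lustig \cite[Theorem 1]{GJLL}.) An automorphism
 of $\F$ with trivial fixed subgroup has at most $2\operatorname{rank}(\F)$ attracting
 fixed points in $\partial\F$.
\end{itemize}

\begin{thm}\label{ct}
If $\phi\in\out$ is hyperbolic, then every fiber of the Cannon--Thurston map
$\partial\F\to\partial G_\phi$ has at most $2\operatorname{rank}(\F)$ points.
\end{thm}

\begin{proof}
Let $A$ be a fiber with at least three points. Any two of its points are joined by a
line of $\wt\Omega(\phi)$ or of $\wt\Omega(\phi^{-1})$. By Lemma \ref{stretch}, applied
to $\Psi$ and to $\Psi^{-1}$, lines of these two kinds have no long subword in common,
so they cannot share an endpoint. Hence all lines joining points of $A$ are of one
kind, say the first.

Fix distinct $P,Q\in A$. For each further point $Q'\in A$, Lemma \ref{fork} gives a lift
$\Theta$ of $\psi^q$ with $P,Q,Q'\in\Fix(\Theta)$. Two such lifts differ by the inner
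automorphism of an element of $\F$ that fixes $P$ and $Q$. This element is trivial,
since $\Omega$ contains no axis. So $A\subset\Fix(\Theta)$ for a single $\Theta$. The
fixed subgroup of $\Theta$ is trivial, and the bound of \cite{GJLL} applies.
\end{proof}

\end{document}
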